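\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{The asymptotics of MAXCUT in random graphs\\ just above the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\whp}{w.h.p.\ }
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Lip}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\mathrm{Dist}_{\mathrm{BP}}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\oF}{\mathsf F}
\newcommand{\oR}{\mathsf R}
\newcommand{\oM}{\mathsf M}

\begin{document}
\maketitle

\begin{abstract}
We show that there is a constant $\kappa$ such that \whp the least number of edges whose deletion makes $G(n,\frac{1+\varepsilon}{n})$ bipartite is $(\kappa+O(\varepsilon))\varepsilon^3n$ for fixed $\varepsilon$, and $(1+o(1))(\kappa\varepsilon^3n+\frac1{12}\log n)$ in the whole range $0\le\varepsilon=o(1)$. We identify $\kappa$ as the limit of the values of explicit finite linear programs, and prove that $0.1517<\kappa<0.1572$. This sharpens the estimate $\Theta(\varepsilon^3)n$ of Gishboliner, Krivelevich and Kronenberg, and gives a negative answer to their question whether the constant is $1/3$. The upper bound comes from two Cauchy--Schwarz inequalities for random Lipschitz functions on the hypercube. We give applications to homomorphisms into odd cycles and to random tournaments.
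\end{abstract}

\section{Introduction}

For a graph $G$, let $\mathrm{MAXCUT}(G)$ be the largest number of edges in a bipartite subgraph of $G$. When $G$ is nearly bipartite, the informative quantity is its \emph{distance from bipartiteness}, $\dist(G)=e(G)-\mathrm{MAXCUT}(G)$. We study this quantity for the binomial random graph $G(n,p)$.

Bayati, Gamarnik and Tetali \cite{BGT} proved that $\mathrm{MAXCUT}(G(n,\frac cn))/n$ converges for every fixed $c$, and Dembo, Montanari and Sen \cite{DMS} found the first two terms of the limit as $c\to\infty$. Recently Panchenko \cite{PanPotts} proved the M\'ezard--Parisi formula for the corresponding spin model, which expresses the limit through an infinite-dimensional variational problem. Our concern is the behavior near the phase transition, where $c=1+\varepsilon$. Here Coppersmith, Gamarnik, Hajiaghayi and Sorkin \cite{CGHS} conjectured that $\dist(G)=\Theta(\varepsilon^3)n$ w.h.p., and this was proved by Gishboliner, Krivelevich and Kronenberg \cite{GKK}. For small $\varepsilon$, the proof in \cite{GKK} places the implied constant between $0.002$ and $1$. Its authors remark that the upper bound can be lowered to $\frac13$, and ask whether $\frac13$ is the truth.

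Our main result is an asymptotic formula, valid all the way down to the critical point.

\begin{theorem}\label{thm:main}
There are absolute constants $\kappa$ and $C$, with
\[0.1517<\kappa<0.1572,\]
such that the following holds for $G\sim G(n,\frac{1+\varepsilon}n)$.
\begin{enumerate}
\item If $\varepsilon\in(0,1)$ is fixed, then \whp $|\dist(G)-\kappa\varepsilon^3n|\le C\varepsilon^4n$.
\item If $0\le\varepsilon=o(1)$, then \whp $\dist(G)=(1+o(1))\left(\kappa\varepsilon^3n+\frac1{12}\log n\right)$.
\end{enumerate}
\end{theorem}

The range $\varepsilon=o(1)$ was studied earlier by Daud\'e, Mart\'inez, Rasendrahasina and Ravelomanana \cite{DMRR}. As we recall their statement (we could not consult that paper, and nothing below depends on it), it has the same logarithmic term, and a main term equal to a quarter of the excess of the giant component. That would correspond to $\kappa=\frac16$, a value which Theorem \ref{thm:main} also excludes.

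The constant $\kappa$ comes from a problem on signed graphs. A \emph{signed multigraph} $H$ has a sign $J_e\in\{\pm1\}$ on each edge. An assignment $\sigma:V(H)\to\{\pm1\}$ \emph{violates} the edge $e=vw$ if $\sigma_v\sigma_w\ne J_e$. The \emph{frustration} $\fr(H)$ is the least number of edges violated by an assignment. For even $N$, let $H_N$ be the cubic multigraph on $N$ vertices given by the configuration model, with independent uniform signs. We determine the typical frustration of $H_N$ in terms of the following extremal problem.

Let $\Lip_j$ be the set of functions $h:\{\pm1\}^j\to\mathbb Z$ that change by at most $1$ when one coordinate is flipped. We identify functions that differ by a constant, so $\Lip_j$ is finite. Define three maps from $\Lip_j$ to $\Lip_{j-1}$ by
\begin{align*}
(\oF h)(x)&=h(x,+)&&\text{(\emph{fix} a coordinate)},\\
(\oR h)(x)&=\min\{h(x,+),\,h(x,-)\}&&\text{(\emph{release} a coordinate)},\\
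(\oM h)(x,y)&=\min\{h(x,y,y),\,h(x,-y,-y)+1\}&&\text{(\emph{merge} two coordinates)}.
\end{align*}

\begin{definition}
Let $j\ge2$. A random $h\in\Lip_j$ is \emph{stationary} if its law is invariant under permutations and sign changes of the coordinates, and $\oF h$, $\oR h$, $\oM h$ all have the same law. Let $r_j$ be the maximum, over stationary $h\in\Lip_j$, of
\[r(h)=\Pr\big[\,|h(\one,+,+)-h(\one,-,-)|=1\,\big],\]
where $\one$ denotes an all-plus vector.
\end{definition}

Thus $r_j$ is the value of a finite linear program, whose variables are the probabilities of the elements of $\Lip_j$.

\begin{theorem}\label{thm:cubic}
The sequence $r_j$ is non-increasing. If $r_*$ is its limit, then \whp $\fr(H_N)=(\frac{r_*}4+o(1))N$.
\end{theorem}

We will prove Theorem \ref{thm:main} with $\kappa=r_*/3$. The numerical bounds are then given by the next theorem, whose proof needs no computer.

\begin{theorem}\label{thm:bounds}
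We have
\[0.15178\ldots=\frac{2\log(6/5)}{3\log(49/22)}\ \le\ \frac{r_*}3\ \le\ \frac{14665}{93312}=0.15716\ldots\]
\end{theorem}

Several ideas here have earlier sources. The frustration of $H_N$ is, up to an affine change, the ground state energy of the $\pm J$ spin glass on the cubic Bethe lattice, and merging is the basic step in the cavity method of M\'ezard and Parisi \cite{MP}. The convergence of $\fr(H_N)/N$ also follows from a general theorem of Salez \cite{Salez}. Theorem \ref{thm:cubic} is a combinatorial, zero-temperature relative of the variational principles of Aizenman, Sims and Starr \cite{ASS}, Panchenko \cite{PanSpin}, and Coja-Oghlan and Perkins \cite{CP}. The lower bound in Theorem \ref{thm:bounds} is the one-step replica symmetry breaking solution of \cite{MP}, written in our language. Rigorous bounds of this kind appear in \cite{FLT}, and for unsigned regular graphs in \cite{CLMS,Harangi}.

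The main new ingredient is the upper bound in Theorem \ref{thm:bounds}. It shows that \whp a fraction $0.9214$ of the edges of $H_N$ can be satisfied, while the lower bound shows that $0.9242$ is impossible. Existence results of this type are usually proved by analyzing a local algorithm. For the related problem of cuts in cubic graphs of large girth, the best explicit fraction that we know from that approach is $0.9127$, obtained by simulation \cite{MRS}. We construct no assignment. Instead we bound $r(h)$ for all stationary $h$ at once, using positivity arguments in the spirit of flag algebras \cite{Razborov}.

Theorem \ref{thm:main} also sharpens the two applications of the MAXCUT estimate in \cite{GKK}. The first, which settled a conjecture of Frieze and Pegden \cite{FP}, excludes homomorphisms to the cycle $C_{2\ell+1}$ once $\ell$ is of order $\varepsilon^{-3}$. The second concerns the random tournament $T(n,p)$, in which each arc of a transitive tournament is reversed independently with probability $p$. A tournament is \emph{$2$-colorable} if its vertices can be split into two transitive sets.

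\begin{corollary}\label{cor:app}
For every sufficiently small fixed $\varepsilon>0$, the following hold w.h.p.
\begin{enumerate}
\item There is no homomorphism from $G(n,\frac{1+\varepsilon}n)$ to $C_{2\ell+1}$ for any $\ell\ge7/\varepsilon$.
\item The least number of arc reversals that make $T(n,\frac{1+\varepsilon}n)$ $2$-colorable is $(\kappa+O(\varepsilon))\varepsilon^3n$.
\end{enumerate}
\end{corollary}

\subsection{Notation and terminology}

An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as the number of vertices grows. Logarithms are natural, and $a^+=\max\{a,0\}$. Implied constants are absolute. We often write $+$ and $-$ for $+1$ and $-1$. Multigraphs may have loops. In the \emph{configuration model}, each vertex receives as many half-edges as its prescribed degree, and the edges are given by a uniformly random pairing of all the half-edges. A \emph{signed pairing} is a pairing with a sign on each pair.

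\section{Tools}

\subsection{Random pairings}

We use the following standard switching lemma (cf.\ \cite[Theorem 2.19]{Wormald}). Frustration satisfies its hypothesis.

\begin{lemma}\label{lem:switch}
Let $Z$ be a function of a uniformly random signed pairing of $2m$ points. Suppose that for every $q$, replacing $q$ signed pairs by $q$ others changes $Z$ by at most $q$. Then conditioning on the presence of $q$ given disjoint signed pairs changes $\E Z$ by at most $2q$. Moreover, $\Pr[|Z-\E Z|\ge a]\le2e^{-a^2/(8m)}$ for all $a>0$.
\end{lemma}

\begin{proof}
To force a pair $\{v,w\}$ with a given sign, insert it, and pair the former partners of $v$ and $w$ with each other using a fresh sign. (If the pair was already present, just reset its sign.) This produces the conditional law and replaces at most two pairs. The first assertion follows by iteration. The second follows from Azuma's inequality, exposing the signed pairs one at a time.
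\end{proof}

\subsection{The giant component}

The \emph{$2$-core} of a graph is its largest subgraph of minimum degree at least $2$. It contains all cycles, so it has the same distance from bipartiteness as the graph. The next theorem is due to Ding, Lubetzky and Peres for fixed $\varepsilon$, and to Ding, Kim, Lubetzky and Peres for $\varepsilon\to0$. As in their proofs, a random multigraph with given degrees is drawn from the configuration model.

\begin{theorem}[{\cite[Theorem 1]{DLP}, \cite[Theorem 2]{DKLP}}]\label{thm:anatomy}
Suppose that either $\varepsilon\in(0,1)$ is fixed, or $\varepsilon\to0$ and $\varepsilon^3n\to\infty$. Let $\C$ be the $2$-core of the largest component of $G(n,\frac{1+\varepsilon}n)$, and define $\mu<1$ by $\mu e^{-\mu}=(1+\varepsilon)e^{-1-\varepsilon}$. Construct $\tilde\C$ as follows.
\begin{enumerate}
\item Draw a Gaussian $\Lambda$ with mean $1+\varepsilon-\mu$, and with variance $1/n$ in the first case and $1/(\varepsilon n)$ in the second. Draw independent $\mathrm{Poisson}(\Lambda)$ variables $D_1,\dots,D_n$, conditioned on $\sum_vD_v1_{D_v\ge3}$ being even. Let $\K$ be a random multigraph whose degrees are those $D_v$ that are at least $3$.
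\item Subdivide the edges of $\K$ independently, each into a path whose length is $i\ge1$ with probability $(1-\mu)\mu^{i-1}$.
\end{enumerate}
Then every graph property that holds \whp for $\tilde\C$ holds \whp for $\C$.
\end{theorem}

We also need three classical facts (see \cite[Chapter 5]{JLR}). For fixed $\varepsilon>0$, \whp $G(n,\frac{1+\varepsilon}n)$ has $o(n)$ cycles outside its largest component. If $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, then \whp this graph has a unique largest component, of order $(2+o(1))\varepsilon n$. In the same range, \whp all components of $G(n,\frac{1-\varepsilon}n)$ have order less than $n^{2/3}$.

\subsection{Stationary sequences}\label{sec:stat}

Let $j\ge3$ and let $h\in\Lip_j$ be stationary. The function $h(+,\cdot)$ has the same law as $\oF h$, and fixing the first coordinate commutes with $\oF$, $\oR$ and $\oM$. Hence $\oF h$ is stationary and $r(\oF h)=r(h)$. This shows that $r_j\le r_{j-1}$.

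A \emph{stationary sequence} consists of random functions $h_j\in\Lip_j$, $j\ge1$, such that for each $j\ge2$ the function $h_j$ is stationary and $\oF h_j$ has the law of $h_{j-1}$. Its \emph{value} is $r=r(h_2)=r(h_3)=\cdots$. By compactness and a diagonal argument, $r_*$ is the largest value of a stationary sequence. Note that if we start from $h_j$ and successively fix, release or merge prescribed coordinates until $i$ coordinates remain, then the result has the law of $h_i$.

Consider a stationary sequence of value $r$, and put $t=\Pr[h_1(+)\ne h_1(-)]$. Up to symmetries of the square, there are six functions in $\Lip_2$. We describe each by its values in cyclic order, and denote the probabilities that $h_2$ has these six types by $\phi,b,u,d,c,s$. The last five rows below give conditional probabilities, given the type.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|cccccc}
\text{type}&0000&0011&0001&0111&0101&0121\\
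\text{probability}&\phi&b&u&d&c&s\\\hline
\oF h_2\text{ is not constant}&0&1/2&1/2&1/2&1&1\\
\oM h_2\text{ is not constant}&0&1&1/2&1/2&0&1/2\\
\oR h_2\text{ is not constant}&0&1/2&0&1&0&1\\
|h_2(+,+)-h_2(-,-)|=1&0&1&1/2&1/2&0&0\\
\min\oM h_2=\min h_2+1&0&0&0&1/2&1/2&1/2
\end{array}
\]

\begin{claim}\label{claim:square}
Every stationary sequence satisfies
\begin{equation}\label{eq:linear}
s=2(t-r),\qquad b=2c+s,\qquad u+d=2r-2b,\qquad 2r-c=1-\phi.
\end{equation}
Moreover, $\E[\min\oM h_j-\min h_j]=r/2$ for every $j\ge2$.
\end{claim}

\begin{proof}
The first three events in the table have probability $t$, and the fourth has probability $r$. That is,
\[t=\frac{b+u+d}2+c+s=b+\frac{u+d+s}2=\frac b2+d+s,\qquad r=b+\frac{u+d}2.\]
These equations give the first three identities in \eqref{eq:linear}, and also $d=u+2c$. The fourth identity follows because the six probabilities sum to $1$.

Releasing the first $j-2$ coordinates changes neither $\min h_j$ nor $\min\oM h_j$, so in the last assertion we may take $j=2$. The difference of the minima is then $0$ or $1$, and its mean is $(d+c+s)/2$ by the table. Finally, $r=b+\frac{u+d}2=(2c+s)+(d-c)=d+c+s$.
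\end{proof}

\section{Proof of Theorem \ref{thm:cubic}}

We first show that every stationary sequence gives a lower bound on the frustration. The proof uses the interpolation method \cite{FL,BGT}, organized along a random walk as in \cite{Salez}.

\begin{lemma}\label{lem:interp}
If there is a stationary sequence of value $r$, then $\E\,\fr(H_N)\ge rN/4-O(N^{2/3})$.
\end{lemma}

\begin{proof}
Let $h=h_{3N}$, normalized so that $\min h=0$. Let $A$ be the set of half-edges of $N$ cubic vertices, and let $B$ be the set of the $3N$ coordinates of $h$. An assignment $\sigma$ to the vertices and a point $x\in\{\pm1\}^B$ together give a value to each element of $A\cup B$, where a half-edge takes the value of its vertex.

Independently of $h$, choose a uniformly random signed partial pairing of $A\cup B$ with $a_1$ pairs inside $A$, $a_2$ pairs inside $B$, and $a_3$ pairs between $A$ and $B$. Put
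\[\Phi(a_1,a_2,a_3)=\E\min_{\sigma,x}\big(h(x)+\text{number of pairs violated by }(\sigma,x)\big).\]
Raising one argument by $1$ amounts to adding a uniformly random signed pair of the appropriate kind on the unpaired elements. This raises $\Phi$ by an amount in $[0,1]$. In particular, $0\le\Phi\le3N$.

Given $h$ and the pairing, call two elements equivalent if the product of their values is the same in all minimizers $(\sigma,x)$. This is an equivalence relation. The objective is integer-valued, so a new signed pair raises the minimum by $1$ if all minimizers violate it, and otherwise leaves it unchanged. Averaged over the sign, the increase is $\frac12$ for equivalent elements and $0$ for other elements.

Suppose that each of $A$ and $B$ has at least $m=\lceil N^{2/3}\rceil$ unpaired elements. Let $\alpha_Q$ and $\beta_Q$ be the proportions of the unpaired elements of $A$ and of $B$ that lie in the equivalence class $Q$. A new pair inside $A$ joins equivalent elements with probability at least $\sum_Q\alpha_Q^2-1/m$, and similarly for $B$. For a pair between $A$ and $B$ the probability is $\sum_Q\alpha_Q\beta_Q$. Since $2\alpha_Q\beta_Q\le\alpha_Q^2+\beta_Q^2$, we get
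\begin{equation}\label{eq:step}
\Phi(a_1,a_2,a_3+1)\le\tfrac12\Phi(a_1+1,a_2,a_3)+\tfrac12\Phi(a_1,a_2+1,a_3)+\tfrac1{2m}.
\end{equation}

Start a random walk at $(0,0,3N-2m)$. At each step lower $a_3$ by $1$, and raise one of $a_1,a_2$, chosen by a fair coin. Stop when $a_3=0$ or $|a_1-a_2|=m$. The numbers of unpaired elements on the two sides are $2m\pm(a_1-a_2)$, so \eqref{eq:step} applies at every step. By Kolmogorov's inequality, the walk stops with $a_3>0$ with probability at most $3N/m^2$. If it stops with $a_3=0$, the final value of $\Phi$ is at most $\Phi(\frac{3N}2,\frac{3N}2,0)$. Therefore
\begin{equation}\label{eq:ends}
\Phi(0,0,3N)\le\Phi(\tfrac{3N}2,\tfrac{3N}2,0)+2m+\frac{3N}{2m}+\frac{9N^2}{m^2}=\Phi(\tfrac{3N}2,\tfrac{3N}2,0)+O(N^{2/3}).
\end{equation}

It remains to evaluate the two sides. A violated pair that meets $B$ can be repaired by flipping one coordinate of $x$, which raises $h$ by at most $1$. So we may require all such pairs to be satisfied. By the symmetry of $h$, we may also take their signs to be positive.

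It follows that $\Phi(\frac{3N}2,\frac{3N}2,0)-\E\,\fr(H_N)$ is the expected minimum of $h$ over the points that are constant on each of $3N/2$ given disjoint pairs of coordinates. This minimum is that of the function obtained by merging each pair. By Claim \ref{claim:square}, its expectation is $\frac{3N}2\cdot\frac r2$.

Likewise, $\Phi(0,0,3N)$ is the expected minimum of $h$ over the points that are constant on each of $N$ given disjoint triples. Merging two coordinates of a triple, merging the result with the third, and minimizing over the new coordinate gives
\[\min_{y,y'}\big(h(\cdot\,,y,y,y')+1_{y\ne y'}\big)=\min_yh(\cdot\,,y,y,y).\]
So this minimum is reached by $2N$ merges, and $\Phi(0,0,3N)=2N\cdot\frac r2$. Substituting into \eqref{eq:ends} proves the lemma.
\end{proof}

For the converse we extract a stationary sequence from the random graph itself. For $N+k$ even, let $H_{N,k}$ be the configuration model with $N$ vertices of degree $3$ and $k$ labeled vertices of degree $1$, called \emph{pins}, with independent uniform signs. For $x\in\{\pm1\}^k$, let $g_{N,k}(x)$ be the least number of edges violated by an assignment that equals $x$ on the pins. This function changes by at most $1$ when a coordinate is flipped, and its law is invariant under permutations and sign changes of the coordinates. Put
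\[f(N,k)=\E\,g_{N,k}(\one),\qquad\Delta_{N,k}=g_{N,k}(\one,+,+)-g_{N,k}(\one,-,-).\]
Then $f(N,0)=\E\,\fr(H_N)$ and $|\Delta_{N,k}|\le2$.

\begin{claim}\label{claim:surgery}
Let $2\le k=o(N)$. The laws of $\oM g_{N,k}$ and $\oR g_{N,k}$ are within $O(k/N)$ in total variation of the laws of $g_{N+1,k-1}$ and $g_{N-1,k-1}$, respectively. Moreover,
\begin{align}
f(N,k)-f(N,k-2)&=\E\,\Delta_{N,k}^++O(k/N),\label{eq:join}\\
f(N,k)-f(N+1,k-1)&=\E(\Delta_{N,k}-1)^++O(k/N).\label{eq:merge}
\end{align}
\end{claim}

\begin{proof}
In this proof we do not identify functions that differ by a constant. Let $\mathcal A$ be the event that the last two pins of $H_{N,k}$ are not adjacent. Let $\mathcal B$ be the event that the last pin of $H_{N+1,k-1}$ is adjacent to a cubic vertex with no loop. Each event fails with probability $O(k/N)$.

On $\mathcal A$, delete the last two pins and pair their partners, giving the new edge the product of the two old signs. Every signed pairing of the remaining half-edges arises in the same number of ways. The cost of the new edge equals the least cost of the two old edges over a common value of the two pins. Since $(\oR\oM g)(x)=\min_yg(x,y,y)$, we obtain:
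\begin{itemize}
\item[(i)] The law of $\oR\oM g_{N,k}$ given $\mathcal A$ is the law of $g_{N,k-2}$.
\end{itemize}

Alternatively, on $\mathcal A$, turn the half-edges of the last two pins into the first two half-edges of a new cubic vertex $v$, and join its third half-edge to a new last pin by a positive edge. The function associated with the new graph is $\oM g_{N,k}$. The new graph is distributed as $H_{N+1,k-1}$, conditioned on $\mathcal B$ and on this particular partner and sign for the last pin. The choice of partner and sign does not affect the law of the function, as we may relabel vertices and half-edges, and reverse all three signs at $v$. Hence:
\begin{itemize}
\item[(ii)] The law of $\oM g_{N,k}$ given $\mathcal A$ is the law of $g_{N+1,k-1}$ given $\mathcal B$.
\end{itemize}

The assertion about $\oM g_{N,k}$ follows from (ii). Applying (ii) and then (i) with parameters $(N-1,k+1)$, we see that the laws of $\oR g_{N,k}$, $\oR\oM g_{N-1,k+1}$ and $g_{N-1,k-1}$ are within $O(k/N)$ of each other.

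The complement of each of $\mathcal A$ and $\mathcal B$ is a disjoint union of events that prescribe at most two signed pairs. By Lemma \ref{lem:switch}, conditioning on such a complement changes the expected value at $\one$ of each function in (i) and (ii) by $O(1)$. So conditioning on $\mathcal A$ or $\mathcal B$ changes it by $O(k/N)$. Now \eqref{eq:join} and \eqref{eq:merge} follow from
\[g_{N,k}(\one)-(\oR\oM g_{N,k})(\one)=\Delta_{N,k}^+,\qquad g_{N,k}(\one)-(\oM g_{N,k})(\one)=(\Delta_{N,k}-1)^+.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:cavity}
Let $\gamma=\limsup\E\,\fr(H_N)/N$. There is a stationary sequence of value $4\gamma$.
\end{lemma}

\begin{proof}
Let $L\to\infty$ along even integers with $f(L,0)/L\to\gamma$. Choose $(N,k)$ uniformly among the pairs of integers with
\[L^{1/2}\le N\le L,\qquad L^{1/3}\le k\le2L^{1/3},\qquad N+k\text{ even}.\]
Then $k/N\to0$ uniformly. Also, shifting $(N,k)$ by a fixed integer vector with even sum changes its law by $o(1)$ in total variation.

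Pass to a subsequence along which, for every $j$, the function $g_{N,k}(\one,\cdot)$ of the last $j$ coordinates converges in law in the finite set $\Lip_j$. Call the limit $h_j$. The law of $h_j$ is symmetric, and $\oF h_j$ has the law of $h_{j-1}$. By Claim \ref{claim:surgery} and the shift property, so do $\oM h_j$ and $\oR h_j$. Thus $(h_j)$ is a stationary sequence. Let $r$ be its value, and let $\Delta=h_2(+,+)-h_2(-,-)$.

We compute the average of $f(N+2,k)-f(N,k)$ in two ways. For each $k$ the sum over $N$ telescopes. The differences in \eqref{eq:join} and \eqref{eq:merge} are bounded, so this sum is $f(L,0)+O(L^{1/2})$. It has $(1+o(1))L/2$ terms, so the average tends to $2\gamma$. On the other hand,
\begin{align*}
f(N+2,k)-f(N,k)={}&\big[f(N+2,k)-f(N+2,k-2)\big]\\
&-\big[f(N+1,k-1)-f(N+2,k-2)\big]\\
&-\big[f(N,k)-f(N+1,k-1)\big].
\end{align*}
By \eqref{eq:join}, \eqref{eq:merge} and the shift property, the average tends to
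\[\E\big[\Delta^+-2(\Delta-1)^+\big]=\Pr[\Delta=1]=r/2.\]
Here we used that $\Delta$ is a symmetric integer-valued variable with $|\Delta|\le2$. Hence $r=4\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
In Section \ref{sec:stat} we saw that $r_j$ is non-increasing and that $r_*$ is the largest value of a stationary sequence. Lemmas \ref{lem:interp} and \ref{lem:cavity} then give $\E\,\fr(H_N)/N\to r_*/4$. Concentration follows from Lemma \ref{lem:switch}.
\end{proof}

\section{Proof of Theorem \ref{thm:bounds}}

The upper bound rests on two inequalities that hold for every stationary sequence. We keep the notation of Section \ref{sec:stat}. The first inequality compares fixed coordinates with released ones. On its own it already gives $r_*/3\le\frac16$.

\begin{lemma}\label{lem:first}
$r+c\le2t(1-t)$.
\end{lemma}

\begin{proof}
Write $h_{2m}$ as $h(x,y)$ with $x,y\in\{\pm1\}^m$. Let $x^i$ be the vector whose only negative coordinate is the $i$th. Let $A_i$ be the event that $\min_yh(x^i,y)<\min_yh(\one,y)$. Let $B_i$ be the event that all minimizers $y$ of $h(\one,y)$ have the same $i$th coordinate. Put
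\[Z=\frac1m\sum_{i=1}^m\big(2\cdot1_{A_i}+1_{B_i}\big).\]

To find the probability of one or two of these events, keep the one or two coordinates involved, fix the other $x$-coordinates, and release the other $y$-coordinates. The resulting function determines the events, and it has the law of $h_1$ or $h_2$. Thus $\Pr[A_i]=t/2$ and $\Pr[B_i]=t$, so $\E Z=2t$. For pairs of events we have the following.
\begin{itemize}
\item For $i\ne j$, the event $A_i\cap A_j$ says that a given corner of the square is higher than both of its neighbors. Its probability is $u/4+c/2+s/4$.
\item For $i\ne j$, the event $B_i\cap B_j$ says that the square has a unique lowest corner. Its probability is $d+s$.
\item For all $i,j$, the event $A_i\cap B_j$ says that the two values on the side $x_i=+$ are distinct and both exceed the minimum of the square. This requires type $0121$, and has probability $s/2$.
\end{itemize}
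Letting $m\to\infty$ in $(\E Z)^2\le\E Z^2$ and using \eqref{eq:linear}, we get
\[4t^2\le(u+2c+s)+(d+s)+2s=2r-2c+2s=4t-2r-2c.\qedhere\]
\end{proof}

The second inequality shows that merging must often produce a constant square.

\begin{lemma}\label{lem:second}
$\phi\ge(1-t)^2/(3-t)$.
\end{lemma}

\begin{proof}
Write $h_{m+1}$ as $h(x,y)$ with $x\in\{\pm1\}^m$ and $y\in\{\pm1\}$, normalized so that $h(\one,+)=0$. Let $S$ be the set of integers within distance $1$ of both $h(\one,+)$ and $h(\one,-)$. It has three elements if these values are equal and two otherwise, so $\E|S|=3-t$.

With $x^i$ as before, let $\pi_q$ be the proportion of indices $i\le m$ with $h(x^i,+)=h(x^i,-)=q$. Then $\pi_q=0$ for $q\notin S$, and $\E\sum_q\pi_q=1-t$. By the Cauchy--Schwarz inequality,
\[\E\sum_q\pi_q^2\ge\frac{(1-t)^2}{3-t}.\]
The left side is at most $1/m$ plus the probability that $h$ is constant on the four points $(x^1,\pm)$, $(x^2,\pm)$. Reversing the sign of the first coordinate, we see that this is the probability that $h_3(w,w,y)$ does not depend on $(w,y)$. On that event, merging the first two coordinates of $h_3$ gives a constant function. The merged function has the law of $h_2$, so the probability is at most $\phi$. Now let $m\to\infty$.
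\end{proof}

For the lower bound we turn the solution of M\'ezard and Parisi \cite{MP} into a stationary sequence.

\begin{lemma}\label{lem:example}
There is a stationary sequence of value $2\log(6/5)/\log(49/22)$.
\end{lemma}

\begin{proof}
Let $\beta=\log(49/22)$, and let $\nu$ be the distribution with $\nu(1)=\nu(-1)=\frac7{18}$ and $\nu(0)=\frac29$. Take a Poisson process of points $(a,\xi)\in\mathbb R\times\{-1,0,1\}^j$ with intensity $e^{\beta a}\,da\otimes\nu^{\otimes j}$. The smallest $a$ exists almost surely and is integrable. Define
\[g_j(x)=\min_{(a,\xi)}\big(a+|\{i:\xi_i=-x_i\}|\big).\]
This real-valued function changes by at most $1$ when a coordinate is flipped, and its law is symmetric.

We claim that each of $\oR g_j$, $\oF g_j$, $\oM g_j$ has the law of $g_{j-1}$ plus a deterministic constant. We use two facts. Adding $1$ to $a$ for all points with a given mark $\xi$ multiplies their intensity by $e^{-\beta}=\frac{22}{49}$. Multiplying the whole intensity by $q$ is the same as adding $\beta^{-1}\log(1/q)$ to every $a$.

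Releasing simply forgets $\xi_j$. Fixing adds $1$ to $a$ when $\xi_j=-1$ and then forgets $\xi_j$, which multiplies the intensity by a constant. For merging, let $\zeta,\zeta'$ be the last two entries of $\xi$. Checking cases gives
\[\min\big\{1_{\zeta=-y}+1_{\zeta'=-y},\ 1+1_{\zeta=y}+1_{\zeta'=y}\big\}=1_{\zeta\zeta'=-1}+1_{\operatorname{sgn}(\zeta+\zeta')=-y}.\]
So merging replaces $\zeta,\zeta'$ by $\operatorname{sgn}(\zeta+\zeta')$, and adds $1$ to $a$ when $\zeta\zeta'=-1$. The result is a Poisson process with intensity $e^{\beta a}\,da\otimes\nu^{\otimes(j-2)}\otimes\nu'$, where
\[\nu'(\pm1)=\Big(\frac7{18}\Big)^2+2\cdot\frac7{18}\cdot\frac29=\frac56\cdot\frac7{18},\qquad
\nu'(0)=\Big(\frac29\Big)^2+2\cdot\frac{22}{49}\Big(\frac7{18}\Big)^2=\frac56\cdot\frac29.\]
Thus $\nu'=\frac56\nu$. This proves the claim, and shows that the constant for merging is $\beta^{-1}\log(6/5)$.

Now let $h_j=\lfloor g_j+U\rfloor$, where $U$ is uniform on $[0,1]$ and independent of $g_j$. This rounding commutes with $\oF$, $\oR$ and $\oM$. Adding a constant to $g_j$ does not change the law of $h_j$ in $\Lip_j$. Hence $(h_j)$ is a stationary sequence. Since $\E\lfloor a+U\rfloor=a$ for every real $a$, we have $\E[\min\oM h_j-\min h_j]=\beta^{-1}\log(6/5)$. Claim \ref{claim:square} now gives the value.
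\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
The lower bound follows from Lemma \ref{lem:example}. For the upper bound, take a stationary sequence of value $r=r_*$. By Lemma \ref{lem:second} and the inequality $X^2/Y\ge X/3-Y/36$ for $Y>0$, we have $\phi\ge(9-11t)/36$. Together with \eqref{eq:linear} and Lemma \ref{lem:first}, this gives
\[3r=(2r-c)+(r+c)\le1-\phi+2t(1-t)\le\frac34+\frac{83}{36}t-2t^2\le\frac34+\frac{83^2}{8\cdot36^2}=\frac{14665}{10368}.\]
Dividing by $9$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Set $\kappa=r_*/3$. We treat the largest component first. As in \cite{GKK}, the starting point is that only the parities of the paths in Theorem \ref{thm:anatomy} matter.

\begin{lemma}\label{lem:giant}
Suppose that $\varepsilon$ is a sufficiently small positive constant, or that $\varepsilon\to0$ and $\varepsilon^3n\to\infty$. Then \whp $\dist(\C)=(\kappa+O(\varepsilon)+o(1))\varepsilon^3n$.
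\end{lemma}

\begin{proof}
By Theorem \ref{thm:anatomy} we may work with $\tilde\C$. Write $\eta$ for any quantity of the form $O(\varepsilon)+o(1)$. Taylor expansion gives $\mu=1-\varepsilon+O(\varepsilon^2)$, so \whp $\Lambda=(2+\eta)\varepsilon$. Fix such a $\Lambda$.

Before we condition on parity, the number of $v$ with $D_v=3$ is binomial with mean $ne^{-\Lambda}\Lambda^3/6=(\frac43+\eta)\varepsilon^3n$. The sum $\sum_vD_v1_{D_v\ge4}$ has mean and variance $O(\varepsilon^4n)$. Each $D_v1_{D_v\ge3}$ is odd with some probability $q<\frac12$, so the parity condition has probability $\frac12(1+(1-2q)^n)\ge\frac12$. By Chebyshev's inequality, \whp $\K$ has $(\frac43+\eta)\varepsilon^3n$ cubic vertices, and its other vertices have total degree $\eta\varepsilon^3n$. Fix such a degree sequence.

Give an edge of $\K$ the sign $(-1)^i$ if its path has length $i$. A $2$-coloring $\sigma$ of $V(\K)$ extends properly along the path if $\sigma$ does not violate the edge. Otherwise the best extension has exactly one monochromatic edge on the path. Hence $\dist(\tilde\C)=\fr(\K)$.

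The signs are independent, and each is negative with probability $1/(1+\mu)=\frac12+O(\varepsilon)$. So we can couple them with independent uniform signs in such a way that \whp only $\eta\varepsilon^3n$ signs differ. Next, delete all vertices of degree at least $4$, and one prescribed cubic vertex if the number of cubic vertices is odd. Pair the half-edges that have lost their partners uniformly at random, with fresh uniform signs. The law of the resulting pairing is invariant under permutations of the surviving half-edges, so it is uniform. We have obtained $H_N$ with $N=(\frac43+\eta)\varepsilon^3n\to\infty$, and have changed the frustration by $\eta\varepsilon^3n$. By Theorem \ref{thm:cubic}, w.h.p.
\[\fr(\K)=\Big(\frac{r_*}4\cdot\frac43+\eta\Big)\varepsilon^3n=(\kappa+\eta)\varepsilon^3n.\qedhere\]
\end{proof}

The logarithmic term comes from the other components. We include a short proof of the estimate that we need (cf.\ \cite{CGHS,DMRR}).

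\begin{claim}\label{claim:sub}
If $\delta\to0$ and $\delta^3n\to\infty$, then \whp $\dist(G(n,\frac{1-\delta}n))=(\frac14+o(1))\log(1/\delta)$.
\end{claim}

\begin{proof}
Let $X$ count the odd cycles, and let $X'$ count those that share no vertex with another cycle. The distance from bipartiteness lies between $X'$ and $X$. We have
\[\E X=\sum_{j\ge3\text{ odd}}\big(1-O(j^2/n)\big)\frac{(1-\delta)^j}{2j}=\tfrac14\log(1/\delta)+O(1).\]
A cycle that meets another cycle has an \emph{ear}: a path or cycle with no edge on it, which meets it exactly in its two ends or in one vertex, respectively. There are $O(v^2n^v)$ choices of a cycle and an ear with $v$ vertices in total, and each has $v+1$ edges. So
\[\E(X-X')=O\Big(\frac1n\sum_vv^2(1-\delta)^v\Big)=O\Big(\frac1{\delta^3n}\Big)=o(1).\]
Disjoint cycles appear independently, so $\E[X'(X'-1)]\le(\E X)^2$, and therefore $\operatorname{Var}X'=O(\E X)$. The claim follows from the inequalities of Markov and Chebyshev.
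\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bounds on $\kappa$ follow from Theorem \ref{thm:bounds}. Let $G'$ be $G$ without its largest component, so that $\dist(G)=\dist(\C)+\dist(G')$.

For a small fixed $\varepsilon$, Item 1 follows from Lemma \ref{lem:giant}, since \whp $G'$ has $o(n)$ cycles. For $\varepsilon$ bounded away from $0$ it holds once $C$ is large, since \whp $\dist(G)\le e(G)\le n$.

For Item 2, suppose first that $\varepsilon^3n\to\infty$. Condition on the event that a given set of $(2+o(1))\varepsilon n$ vertices spans the unique largest component. Then $G'$ is distributed as $G(n',p)$, with $p=\frac{1+\varepsilon}n$ and $n'p=1-(1+o(1))\varepsilon$, conditioned on all of its components being smaller than that set. This last condition holds w.h.p., because $\varepsilon n/n^{2/3}\to\infty$. Claim \ref{claim:sub} and Lemma \ref{lem:giant} therefore give, w.h.p.,
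\[\dist(G)=(1+o(1))\big(\kappa\varepsilon^3n+\tfrac14\log(1/\varepsilon)\big).\]
This is the required formula, since $\frac14\log(1/\varepsilon)=\frac1{12}\log n-\frac1{12}\log(\varepsilon^3n)$ and $\log(\varepsilon^3n)=o(\varepsilon^3n)$.

Finally, put $\delta=(\log\log n/n)^{1/3}$ and suppose that $0\le\varepsilon\le\delta$. By Claim \ref{claim:sub} and the previous case, both $G(n,\frac{1-\delta}n)$ and $G(n,\frac{1+\delta}n)$ \whp have distance $(\frac1{12}+o(1))\log n$ from bipartiteness. By monotonicity so does $G$, and here $\varepsilon^3n=o(\log n)$. A general sequence $\varepsilon=o(1)$ splits into the terms with $\varepsilon>\delta$ and those with $\varepsilon\le\delta$, so the two cases suffice.
\end{proof}

\section{Proof of Corollary \ref{cor:app}}

For Item 1 we apply the averaging argument of \cite[Section 4]{GKK} to the $2$-core $\C$ rather than to the whole graph. Suppose that $\C$ has a homomorphism to $C_{2\ell+1}$. Some edge of the cycle has at most $e(\C)/(2\ell+1)$ preimages, and deleting them makes $\C$ bipartite. Thus $2\ell+1\le e(\C)/\dist(\C)$.

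The proof of Lemma \ref{lem:giant} shows that \whp $e(\K)=(2+O(\varepsilon))\varepsilon^3n$. The paths have mean length $1/(1-\mu)=(1+O(\varepsilon))/\varepsilon$. So by the law of large numbers and Theorem \ref{thm:anatomy}, \whp $e(\C)=(2+O(\varepsilon))\varepsilon^2n$. For small $\varepsilon$, Lemma \ref{lem:giant} now gives
\[2\ell+1\le\frac{2+O(\varepsilon)}{\kappa\varepsilon}<\frac{14}\varepsilon.\]

For Item 2, let $G\sim G(n,\frac{1+\varepsilon}n)$ be the graph formed by the reversed arcs of the tournament, and let $R$ be the least number of reversals that make the tournament $2$-colorable. We use two facts from \cite{GKK}. First, $R\le\dist(G)$ always \cite[Observation 1.11]{GKK}. Second, it is proved in \cite[Section 6]{GKK} that if $\delta>0$ is fixed and \whp $\dist(G)\ge\delta n$, then \whp $R\ge(\delta-o(1))n$. Item 2 follows from these facts and Theorem \ref{thm:main}.\qed

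\section{Concluding Remarks and Open Problems}

We have identified $\kappa$ exactly as $\frac13\lim r_j$, but we have no closed form for it, and our numerical bounds differ by about $3.5\%$. Boettcher's simulations \cite{Boettcher} put the ground state energy of the cubic spin glass at about $-1.2716$ per vertex, which suggests $\kappa\approx0.1523$. We do not expect either bound in Theorem \ref{thm:bounds} to be tight. The lower bound should improve with further steps of replica symmetry breaking, as happens for unsigned graphs in \cite{Harangi}. The upper bound uses only two of the many positivity constraints that a stationary sequence satisfies, and semidefinite programming could be used to combine more of them. It would be interesting to know how fast $r_j$ converges.

It is also natural to ask for the coefficient of $\varepsilon^4$ in Item 1 of Theorem \ref{thm:main}. This requires understanding how a small proportion of vertices of degree $4$ changes the frustration of a random signed cubic graph.

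\begin{thebibliography}{99}

\bibitem{ASS} M. Aizenman, R. Sims and S. L. Starr, Extended variational principle for the Sherrington--Kirkpatrick spin-glass model, \emph{Phys. Rev. B} 68 (2003), 214403.

\bibitem{BGT} M. Bayati, D. Gamarnik and P. Tetali, Combinatorial approach to the interpolation method and scaling limits in sparse random graphs, \emph{Ann. Probab.} 41 (2013), 4080--4115.

\bibitem{Boettcher} S. Boettcher, Numerical results for ground states of spin glasses on Bethe lattices, \emph{Eur. Phys. J. B} 31 (2003), 29--39.

\bibitem{CLMS} A. Coja-Oghlan, P. Loick, B. F. Mezei and G. B. Sorkin, The Ising antiferromagnet and max cut on random regular graphs, \emph{SIAM J. Discrete Math.} 36 (2022), 1306--1342.

\bibitem{CP} A. Coja-Oghlan and W. Perkins, Spin systems on Bethe lattices, \emph{Comm. Math. Phys.} 372 (2019), 441--523.

\bibitem{CGHS} D. Coppersmith, D. Gamarnik, M. Hajiaghayi and G. B. Sorkin, Random MAX SAT, random MAX CUT, and their phase transitions, \emph{Random Structures Algorithms} 24 (2004), 502--545.

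\bibitem{DMRR} H. Daud\'e, C. Mart\'inez, V. Rasendrahasina and V. Ravelomanana, The MAX-CUT of sparse random graphs, \emph{Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms}, 2012.

\bibitem{DMS} A. Dembo, A. Montanari and S. Sen, Extremal cuts of sparse random graphs, \emph{Ann. Probab.} 45 (2017), 1190--1217.

\bibitem{DKLP} J. Ding, J. H. Kim, E. Lubetzky and Y. Peres, Anatomy of a young giant component in the random graph, \emph{Random Structures Algorithms} 39 (2011), 139--178.

\bibitem{DLP} J. Ding, E. Lubetzky and Y. Peres, Anatomy of the giant component: the strictly supercritical regime, \emph{European J. Combin.} 35 (2014), 155--168.

\bibitem{FL} S. Franz and M. Leone, Replica bounds for optimization problems and diluted spin systems, \emph{J. Stat. Phys.} 111 (2003), 535--564.

\bibitem{FLT} S. Franz, M. Leone and F. L. Toninelli, Replica bounds for diluted non-Poissonian spin systems, \emph{J. Phys. A} 36 (2003), 10967--10985.

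\bibitem{FP} A. Frieze and W. Pegden, Between 2- and 3-colorability, arXiv:1404.4987.

\bibitem{GKK} L. Gishboliner, M. Krivelevich and G. Kronenberg, On MAXCUT in strictly supercritical random graphs, and coloring of random graphs and random tournaments, arXiv:1603.04044.

\bibitem{Harangi} V. Harangi, RSB bounds on the maximum cut, arXiv:2506.21296.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{MP} M. M\'ezard and G. Parisi, The cavity method at zero temperature, \emph{J. Stat. Phys.} 111 (2003), 1--34.

\bibitem{MRS} F. Morone, S. Rawat and D. Sels, Whither quantum advantage? New classical lower bounds for Max-Cut on large-girth 3-regular graphs, arXiv:2610.17236.

\bibitem{PanSpin} D. Panchenko, Spin glass models from the point of view of spin distributions, \emph{Ann. Probab.} 41 (2013), 1315--1361.

\bibitem{PanPotts} D. Panchenko, The M\'ezard--Parisi formula for diluted Potts models, arXiv:2611.20345.

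\bibitem{Razborov} A. A. Razborov, Flag algebras, \emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\bibitem{Salez} J. Salez, The interpolation method for random graphs with prescribed degrees, \emph{Combin. Probab. Comput.} 25 (2016), 436--447.

\bibitem{Wormald} N. C. Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics, 1999}, Cambridge University Press, 1999, 239--298.

\end{thebibliography}

\end{document}
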